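\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\renewcommand\theassumption{A}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\X}{\mathcal X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\dd}{\,\mathrm d}
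\newcommand{\lcv}{\le_{\rm cv}}
\newcommand{\eps}{\varepsilon}

\title{Probabilistic risk aversion without rank dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In rank-dependent utility, risk aversion has two components: diminishing marginal utility and probabilistic risk aversion. Both make sense for an arbitrary preference over lotteries, the first as a liking for comonotonic diversification and the second as a dislike of probabilistic mixtures. We prove that together they imply strong risk aversion and full diversification for every continuous and strictly monotone preference. No functional form, independence axiom or differentiability is assumed. When strict monotonicity is dropped, quantiles are the only obstruction. In particular, a monetary utility with the two properties is either concave or a function of the worst outcome and the quantiles at a single level. A non-monotone version removes comonotonic additivity from the characterization of Wang and Wu. As consequences, we determine all positively homogeneous, comonotonically concave monetary utilities with convex level sets, and we characterize the value functions of concave stochastic programs.
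\end{abstract}

\section{Introduction}

The rank-dependent utility model of \cite{Q82}, which contains the dual utility of \cite{Y87}, explains risk attitude by two separate objects: a utility function on outcomes and a distortion of probabilities. Under regularity conditions, the decision maker is strongly risk averse in the sense of \cite{RS70} if and only if the utility is concave and the distortion is convex (\citealp{CKS87}).

Each of these two conditions has a behavioral meaning that does not mention the model. Concave utility corresponds to a liking for averages of comonotonic payoffs (\citealp{CT02,WY19}). Such payoffs do not hedge each other, so this property isolates diminishing marginal utility. A convex distortion corresponds to a dislike of probabilistic mixtures, which \cite{W94} named \emph{probabilistic risk aversion}. The latter correspondence was proved for strictly increasing distortions by \cite{W94} and \cite{WY21}. \cite{WW22} settled the case of arbitrary, possibly non-monotone, distortions, and found that the only alternatives to convexity are built from one quantile and the two extreme outcomes.

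These results rest on the additive structure of rank-dependent functionals. They leave open whether the two components produce risk aversion by themselves, or only within this model. Existing general results do not answer the question. Comonotonic diversification alone is compatible with strict risk seeking (\citealp[Proposition 1]{HLW26}), and so is probabilistic risk aversion alone. \cite{D89} and \cite{CM95} obtain diversification from further conditions, but they take strong risk aversion as a premise. In optimal transport, comonotonic convexity is called geodesic convexity. It implies convexity in the random variable for differentiable functionals (\citealp{P23}), and for continuous functionals in dimension at least two (\citealp{CSS23}). On the real line, continuity is not enough.

The aim of this paper is to show that no model is needed. For every continuous and strictly monotone preference,
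$$
\begin{gathered}
\text{comonotonic diversification}\ +\ \text{probabilistic risk aversion}\\
\Longrightarrow\quad \text{strong risk aversion and diversification.}
\end{gathered}
$$
We also show that the special role of quantiles, found by \cite{WW22} for rank-dependent functionals, follows from the same two axioms.

Section \ref{sec:pre} fixes the notation. Section \ref{sec:mon} treats monotone preferences. It contains the implication above (Theorem \ref{th:strict}) and the complete list of exceptions among monetary utilities (Theorem \ref{th:monetary}), which leads to a description of all monotone preferences with the two properties. Section \ref{sec:gen} drops monotonicity. Our most general result (Theorem \ref{th:main}) says that any failure of strong risk aversion forces indifference among all lotteries that share a certain support and a certain quantile. For positively homogeneous and constant-additive functionals we list the exceptions (Theorem \ref{th:hom}); the characterization of \cite{WW22} on bounded lotteries is the linear case. Section \ref{sec:proof} gives the proofs. The main idea is to replace the functional by the Kolmogorov distance to one of its lower contour sets. This distance is convex, so it has subgradients, and it turns out to inherit comonotonic diversification. The same section places the characterizations of expectiles by \cite{Z16} and of quantiles by \cite{KP16} in a single classification. In Section \ref{sec:rep} we show that the cardinal versions of the two axioms characterize the value functions of concave stochastic programs (Theorem \ref{th:program}). Section \ref{sec:con} concludes.

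\section{Preliminaries}\label{sec:pre}

\subsection{Three kinds of mixtures}

Let $\X$ be the set of bounded random variables on an atomless probability space, and let $\M$ be the set of compactly supported distributions on $\R$. We identify a distribution with its distribution function, and $\delta_x$ is the point mass at $x$. A functional $\rho:\M\to\R$ is also read as a functional on $\X$. Larger values are preferred. The words increasing and decreasing are used in the weak sense.

For $\alpha\in(0,1)$, let
$$
Q^-_\alpha(F)=\inf\{x:F(x)\ge\alpha\},\qquad Q^+_\alpha(F)=\inf\{x:F(x)>\alpha\}.
$$
Let $Q_0(F)$ and $Q_1(F)=Q_1^-(F)=Q_1^+(F)$ be the smallest and largest points of the support of $F$. We write $Q_\alpha$ for $Q_\alpha^-$, and $Q_F$ for the quantile function $t\mapsto Q_t(F)$.

Let $X\sim F$, $Y\sim G$ and $\lambda\in[0,1]$. There are three ways to mix these lotteries:
\begin{itemize}
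\item[(p)] the \emph{probabilistic} mixture $(1-\lambda)F+\lambda G$;
\item[(o)] the \emph{outcome} mixture $(1-\lambda)X+\lambda Y$;
\item[(c)] the \emph{comonotonic} mixture $F\oplus_\lambda G$, whose quantile function is $(1-\lambda)Q_F+\lambda Q_G$.
\end{itemize}
The third is the distribution of the second when $X$ and $Y$ are comonotonic, that is, increasing functions of one random variable. Extending the terminology of \cite{WW22}, we use the prefixes p, o and c to say which mixture a convexity property refers to. Thus \emph{probabilistic risk aversion} is p-quasi-convexity,
$$
\rho((1-\lambda)F+\lambda G)\le\max\{\rho(F),\rho(G)\},
$$
\emph{comonotonic diversification} is c-quasi-concavity,
$$
\rho(F\oplus_\lambda G)\ge\min\{\rho(F),\rho(G)\},
$$
and \emph{diversification} is o-quasi-concavity. Quasi-linear means both quasi-convex and quasi-concave.

We call $\rho$ \emph{continuous} if it is continuous in the supremum norm on $\X$, or equivalently in the metric
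$$
d(F,G)=\sup_{t\in(0,1)}|Q_F(t)-Q_G(t)|.
$$
This is weaker than continuity under weak convergence, and it holds for quantiles. Our standing assumption is the following.

\begin{assumption}\label{A}
The functional $\rho:\M\to\R$ is continuous, c-quasi-concave and p-quasi-convex.
\end{assumption}

\subsection{Risk aversion and other properties}

We write $F\lcv G$ if $\int u\dd F\le\int u\dd G$ for all concave $u:\R\to\R$. The functional $\rho$ is \emph{strongly risk averse} if $F\lcv G$ implies $\rho(F)\le\rho(G)$. Let $m(F)$ be the mean of $F$, and put
$$
D_F(t)=t\,m(F)-\int_0^tQ_F(s)\dd s,\qquad t\in[0,1].
$$
The function $D_F$ is concave and vanishes at $0$ and $1$. We use two standard facts (see \citealp{FS16}). First, $F\lcv G$ if and only if $m(F)=m(G)$ and $D_G\le D_F$. Second, $D_X(t)$ is sublinear in the random variable $X$. Together with Jensen's inequality, they give
\begin{equation}\label{eq:three}
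(1-\lambda)F+\lambda G\ \lcv\ F\oplus_\lambda G\ \lcv\ (1-\lambda)X+\lambda Y
\end{equation}
for $X\sim F$ and $Y\sim G$. Hence a strongly risk averse functional that is c-quasi-concave is o-quasi-concave, and one that is c-concave is o-concave.

We call $\rho$ \emph{monotone} if $Q_F\le Q_G$ implies $\rho(F)\le\rho(G)$, and \emph{strictly monotone} if the inequality is strict when also $F\ne G$. It is \emph{monetary} if it is monotone and $\rho(X+r)=\rho(X)+r$ for $r\in\R$. A monetary functional is continuous. It is c-quasi-concave if and only if it is c-concave, as one sees by considering $X-\rho(X)$ and $Y-\rho(Y)$. We call $\rho$ \emph{constant additive} if $\rho(X+r)=\rho(X)+\rho(r)$ for $r\in\R$, and \emph{positively homogeneous} if $\rho(rX)=r\rho(X)$ for $r\ge0$.

The \emph{reflection} of $\rho$ is $X\mapsto\rho(-X)$. Reflection preserves Assumption \ref{A}, c-concavity and strong risk aversion.

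\section{P-quasi-convexity of monotone preferences}\label{sec:mon}

We start with monotone preferences, the case of main economic interest. The theorems of this section and the next are proved in Section \ref{sec:proof}.

\subsection{Strictly monotone preferences}

\begin{theorem}\label{th:strict}
Suppose that Assumption \ref{A} holds and $\rho$ is strictly monotone. Then $\rho$ is strongly risk averse and o-quasi-concave.
\end{theorem}

Neither axiom can be omitted. A dual utility with a strictly concave, strictly increasing distortion is c-linear and risk seeking. An expected utility with a strictly convex, strictly increasing utility function is p-linear and risk seeking. The first example is p-concave, so the theorem also fails if dislike of mixtures is replaced by a liking for them.

For dual utilities, strict monotonicity can be replaced by continuity in the probabilities (\citealp[Corollary 1]{WW22}). This is not so in general.

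\begin{example}\label{ex:lambda}
Let $\Lambda:\R\to(0,1)$ be continuous and strictly decreasing, and let $\rho(F)=\sup\{x:F(x)<\Lambda(x)\}$. This is a lambda quantile of \cite{FMP14}. We have
$$
\rho(F)>c\iff F(c)<\Lambda(c)\iff Q^-_{\Lambda(c)}(F)>c,
$$
and $\rho(F)<c$ if and only if $F(c-)>\Lambda(c)$. Hence $\rho$ is monotone, is continuous under weak convergence, and satisfies Assumption \ref{A}. Its upper contour sets are those of quantiles, so it is not strongly risk averse.
\end{example}

\subsection{The min-quantile functions}

We call $\rho$ a \emph{min-quantile function} if
\begin{equation}\label{eq:mq}
\rho=\psi(Q_0,Q_\alpha^-,Q_\alpha^+)
\end{equation}
for some $\alpha\in(0,1]$ and some increasing concave function $\psi$ on $\{(a,y,z):a\le y\le z\}$ with $\psi(a+r,y+r,z+r)=\psi(a,y,z)+r$ for $r\in\R$. A linear $\psi$ gives the min-quantile mixtures of \cite{WW22}. Nonlinear examples are $\min\{Q_\alpha^-,Q_0+1\}$ and $\min\{Q_\alpha^-,(Q_0+Q_\alpha^+)/2\}$.

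\begin{theorem}\label{th:monetary}
Suppose that $\rho$ is monetary, c-quasi-concave and p-quasi-convex. Then one of the following holds.
\begin{enumerate}[(i)]
\item $\rho$ is o-concave and strongly risk averse.
\item $\rho$ is a min-quantile function.
\end{enumerate}
Conversely, every min-quantile function is monetary, c-concave and p-quasi-convex.
\end{theorem}

The p-quasi-convex functionals in case (i) are described in Proposition \ref{pr:rep} below. After a change of sign, Theorem \ref{th:monetary} concerns the comonotonically convex risk measures of \cite{SY09}. If such a risk measure is quasi-concave in mixtures, then it is a convex risk measure, or it depends only on the maximum loss and the left and right Value-at-Risk at one level.

Translation invariance is only a normalization here, as the next result shows.

\begin{corollary}\label{co:ordinal}
Suppose that Assumption \ref{A} holds, $\rho$ is monotone, and $\inf\rho<c<\sup\rho$. Then $\{X:\rho(X)>c\}=\{X:\rho_c(X)>0\}$, where the monetary functional $\rho_c$ is either o-concave and strongly risk averse, or a min-quantile function.
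\end{corollary}

\begin{proof}
Let $\rho_c(X)=\sup\{r:\rho(X-r)>c\}$, which is finite and monetary. By continuity and monotonicity, $\rho_c(X)>r$ if and only if $\rho(X-r)>c$. So $\rho_c$ is c-quasi-concave and p-quasi-convex, and Theorem \ref{th:monetary} applies.
\end{proof}

The level $\alpha$ may depend on $c$, as it does in Example \ref{ex:lambda}.

\section{General functionals}\label{sec:gen}

We now drop monotonicity. This admits mean-deviation criteria and, up to sign, measures of variability.

\subsection{The main result}

We say that $\rho$ has a \emph{quantile plateau at height $c$} if there are $a<x<b$ and $\alpha\in(0,1)$ such that
$$
\rho(F)=c\quad\text{for every $F$ with support $[a,b]$ and $Q_\alpha(F)=x$.}
$$
On a plateau, the decision maker ignores how the mass is distributed within $[a,x]$ and within $[x,b]$.

\begin{theorem}\label{th:main}
Suppose that Assumption \ref{A} holds. If $F\lcv G$, then $\rho$ has a quantile plateau at every height $c$ with $\rho(G)<c<\rho(F)$. In particular, if $\rho$ has no quantile plateau, then it is strongly risk averse and o-quasi-concave.
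\end{theorem}

A plateau contains distinct distributions whose quantile functions are ordered, so Theorem \ref{th:strict} is a special case. The proof uses only distributions carried by the convex hull of the support of $F$. Both theorems therefore remain true when the outcomes are restricted to an interval.

\subsection{Positively homogeneous functionals}

Let $\Delta=\{(a,y,z,b)\in\R^4:a\le y\le z\le b\}$. We call $\rho$ a \emph{quantile-spread function} if
\begin{equation}\label{eq:qs}
\rho=\psi(Q_0,Q_\alpha^-,Q_\alpha^+,Q_1)
\end{equation}
for some $\alpha\in(0,1)$ and some concave $\psi:\Delta\to\R$ that is increasing in $a$, decreasing in $b$, and either increasing in both $y$ and $z$ or decreasing in both.

\begin{theorem}\label{th:hom}
Suppose that $\rho$ is continuous, constant additive, positively homogeneous, c-concave and p-quasi-convex. Then one of the following holds.
\begin{enumerate}[(i)]
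\item $\rho$ is o-concave and strongly risk averse.
\item $\rho=k_0Q_0+k_1Q_1$, where $k_0\ge0$ or $k_1\le0$.
\item $\rho$ is a quantile-spread function.
\end{enumerate}
Conversely, the functionals in (ii) and (iii) are c-concave and p-quasi-convex.
\end{theorem}

\begin{remark}
A signed Choquet function is continuous, positively homogeneous and additive for comonotonic payoffs. It is o-concave if and only if its distortion is convex (\citealp[Theorems 1 and 3]{WWW20}). For such a functional, $\psi$ in \eqref{eq:qs} is linear, and cases (ii) and (iii) are exactly the scaled quantile-spread mixtures. This recovers the characterization in \citet[Theorem 2]{WW22} on $\M$. Their theorem also holds on domains with only three outcomes. That refinement is not implied by our results, because comonotonic mixtures require an interval of outcomes.
\end{remark}

\subsection{An equivalence of three attitudes}

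For dual utilities with strictly increasing distortions, probabilistic risk aversion, strong risk aversion and diversification coincide. The only feature of the model needed for this is neutrality towards comonotonic mixtures.

\begin{corollary}\label{co:equiv}
If $\rho$ is continuous, strictly monotone and c-quasi-linear, then the following are equivalent: (i) $\rho$ is p-quasi-convex; (ii) $\rho$ is strongly risk averse; (iii) $\rho$ is o-quasi-concave.
\end{corollary}

\begin{proof}
Theorem \ref{th:strict} gives (i)$\Rightarrow$(ii), and \eqref{eq:three} gives (ii)$\Rightarrow$(i) and (ii)$\Rightarrow$(iii). Every continuous o-quasi-concave functional on $\M$ is strongly risk averse by \citet[Theorem 2]{HLW26}, which extends a result of \cite{D89}.
\end{proof}

\section{Proofs and further consequences}\label{sec:proof}

For $a<b$ we use the following sets of distributions.
\begin{itemize}
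\item $\M[a,b]$ consists of those carried by $[a,b]$.
\item $\M(a,b)$ consists of those with $Q_0=a$ and $Q_1=b$.
\item $\cC[a,b]$ consists of the members of $\M[a,b]$ without atoms. It carries the uniform distance $\|F-G\|$ between distribution functions.
\item $\cS(a,b)$ consists of the members of $\M[a,b]$ with a density that is smooth and strictly positive on $[a,b]$.
\end{itemize}
Smooth always means $C^\infty$. We have $F\in\cS(a,b)$ if and only if $Q_F$ is a smooth map of $[0,1]$ onto $[a,b]$ with a strictly positive derivative. So $\cS(a,b)$ is closed under probabilistic and comonotonic mixtures. By approximation with Bernstein polynomials, it is uniformly dense in $\cC[a,b]$, and hence weakly dense in $\M[a,b]$.

We say that $\rho$ has a \emph{violation at $(a,b,c)$} if there are $F\in\M(a,b)$ and $G$ with $F\lcv G$ and $\rho(F)>c>\rho(G)$. A functional is strongly risk averse if and only if it has no violation.

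\subsection{Reduction to smooth distributions}

\begin{lemma}\label{lm:weak}
If $F$ has support $[a,b]$ and $F_n\in\M[a,b]$ converges weakly to $F$, then $d(F_n,F)\to0$.
\end{lemma}

\begin{proof}
The function $Q_F$ is continuous on $[0,1]$, with $Q_F(0)=a$ and $Q_F(1)=b$. The functions $Q_{F_n}$ are increasing, take values in $[a,b]$, and converge to $Q_F$ pointwise on $(0,1)$. Hence they converge uniformly.
\end{proof}

A distribution with a gap in its support is not a $d$-limit of members of $\cS(a,b)$. The two axioms make up for this.

\begin{lemma}\label{lm:approx}
Let $\rho:\M[a,b]\to\R$ be continuous, c-quasi-concave and p-quasi-convex. For every $F\in\M(a,b)$ there are $F_n\in\cS(a,b)$ with $F_n\to F$ weakly and $\rho(F_n)\to\rho(F)$.
\end{lemma}

\begin{proof}
\emph{Approximation from above.} For $|s|<1$, let $T_s(p)=p+sp(1-p)$, a homeomorphism of $[0,1]$. The distribution $T_s\circ F$ is affine in $s$ and has quantile function $Q_F\circ T_s^{-1}$. By p-quasi-convexity, there is a sign $\sigma\in\{-1,1\}$ such that $\rho(T_{\sigma s}\circ F)\ge\rho(F)$ for all $s\in[0,1)$. For $\eps\in(0,1)$, define $F^\eps$ by
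$$
Q_{F^\eps}(t)=\frac1\eps\int_0^\eps Q_F\big(T_{\sigma s}^{-1}(t)\big)\dd s,\qquad t\in(0,1).
$$
For fixed $t$, the map $s\mapsto T_{\sigma s}^{-1}(t)$ is strictly monotone, so it meets a jump of $Q_F$ for only countably many $s$. By dominated convergence, $Q_{F^\eps}$ is continuous, with limits $a$ and $b$ at the endpoints. Thus $F^\eps$ has support $[a,b]$. The Riemann sums of the integral show that $F^\eps$ is a weak limit of finite comonotonic mixtures of the distributions $T_{\sigma s}\circ F$. By c-quasi-concavity and Lemma \ref{lm:weak}, $\rho(F^\eps)\ge\rho(F)$. Moreover, $F^\eps\to F$ weakly as $\eps\downarrow0$.

\emph{Approximation from below.} Fix $c>\rho(F)$ and let $\mathcal O=\{G\in\M[a,b]:\rho(G)<c\}$, a convex set. Let $K$ be the closure of the union of the supports of the members of $\mathcal O$. We claim that $K=[a,b]$. Truncating $F$ at $a+\eta$ and $b-\eta$ shows that these two points belong to $K$ for all small $\eta\ge0$. So if the claim fails, there are $y,z\in K$ with $a<y<z<b$ and $K\cap(y,z)=\varnothing$.

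For a small $\eta\in(0,z-y)$, choose $v:[a,b]\to\R$ with Lipschitz constant less than one, such that $v(a)=v(b)=0$ and $v=\eta$ on $[y-\eta,z+\eta]$. By convexity, some $G\in\mathcal O$ has support points in both $(y-\eta,y]$ and $[z,z+\eta)$. Let $X\sim G$. The variables $X+v(X)$ and $X-v(X)$ are comonotonic and take values in $[a,b]$. Both have a support point in $(y,z)$, so both have value at least $c$. Their average is $X$, and hence $\rho(G)\ge c$. This contradiction proves the claim.

It follows that there are $G_k\in\mathcal O$ such that $H=\sum_{k\ge1}2^{-k}G_k$ has support $[a,b]$. For $\eps\in(0,1)$, the distribution $(1-\eps)F+\eps H$ has support $[a,b]$ and is a weak limit of members of $\mathcal O$. Its value is at most $c$ by Lemma \ref{lm:weak}.

\emph{Conclusion.} By Lemma \ref{lm:weak}, each of these approximants is a $d$-limit of members of $\cS(a,b)$. So there are $F_n^+,F_n^-\in\cS(a,b)$, converging weakly to $F$, with
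$\liminf\rho(F_n^+)\ge\rho(F)\ge\limsup\rho(F_n^-)$. The functional $\rho$ is continuous on the segment between $F_n^-$ and $F_n^+$. Take for $F_n$ a point of this segment that minimizes $|\rho(\cdot)-\rho(F)|$.
\end{proof}

\begin{lemma}\label{lm:stable}
Let $F\in\M(a,b)$, and let $F_n\to F$ weakly, with uniformly bounded supports. For each $\eta\in(0,1/2)$, the following hold for all large $n$.
\begin{enumerate}[(i)]
\item $D_{F_n}\ge(1-\eta)D_F$.
\item If $F_n\in\M[a,b]$, then $D_{F_n}\le(1+\eta)D_F$.
\item Given $G$ with $F\lcv G$, there is $G_n$ with a smooth distribution function on $\R$ such that $F_n\lcv G_n$ and $d(G_n,G)<\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $D_{F_n}\to D_F$ uniformly and $D_F>0$ on $(0,1)$. So it suffices to prove (i) and (ii) near $0$, the point $1$ being symmetric. Let $\kappa=m(F)-a>0$. The ratio $D_F(t)/t$ increases to $\kappa$ as $t\downarrow0$. Choose $t_0$ with $D_F(t_0)/t_0>\kappa/(1+\eta)$. For large $n$ and all $t\in(0,t_0]$,
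$$
(1-\eta)\frac{D_F(t)}t\le\frac{\kappa}{1+\eta}\le\frac{D_{F_n}(t_0)}{t_0}\le\frac{D_{F_n}(t)}t .
$$
If $F_n\in\M[a,b]$, then also
$$
\frac{D_{F_n}(t)}t\le m(F_n)-a\le(1+\eta)\frac{D_F(t_0)}{t_0}\le(1+\eta)\frac{D_F(t)}t .
$$

For (iii), let $Y\sim G$, and let $Z$ be independent of $Y$, with mean zero and a smooth density on $\R$ carried by $[-1,1]$. Since $D_Z(t)\le\min\{t,1-t\}$, for each $\eps\in(0,1/2)$ there is $r\in(0,\eps)$ with $rD_Z\le\eps D_F$. Let $G_n$ be the distribution of $m(F_n)+(1-2\eps)(Y-m(F))+rZ$. Its mean is $m(F_n)$, and by (i),
$$
D_{G_n}\le(1-2\eps)D_G+rD_Z\le(1-\eps)D_F\le D_{F_n}
$$
for large $n$. Finally, $d(G_n,G)<\eta$ if $\eps$ is small and $n$ is large.
\end{proof}

Under Assumption \ref{A}, Lemmas \ref{lm:approx} and \ref{lm:stable} show that a violation at $(a,b,c)$ can be realized by a pair $F_0,G_0$ with
\begin{equation}\label{eq:smooth}
F_0\in\cS(a,b),\qquad G_0\text{ smooth on }\R,\qquad F_0\lcv G_0,\qquad \rho(F_0)>c>\rho(G_0).
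\end{equation}
The order relation implies $G_0\in\cC[a,b]$.

\subsection{The key lemma and the proof of Theorem \ref{th:main}}

For $x\in(a,b)$, define
\begin{align*}
\cL(x,\alpha)&=\{G\in\cC[a,b]:G(x)\ge\alpha\},\qquad\alpha\in(0,1],\\
\cR(x,\alpha)&=\{G\in\cC[a,b]:G(x)\le\alpha\},\qquad\alpha\in[0,1).
\end{align*}
Reflection exchanges the two types. A set of one type never contains a set of the other type, as is seen from distributions concentrated near $a$ or near $b$. Moreover,
\begin{equation}\label{eq:nest}
\cL(x',\alpha')\subseteq\cL(x,\alpha)\iff x'\le x\text{ and }\alpha'\ge\alpha .
\end{equation}

\begin{lemma}\label{lm:key}
Suppose that Assumption \ref{A} holds and $\rho$ has a violation at $(a,b,c)$. Let $\cB=\{G\in\cC[a,b]:\rho(G)\le c\}$. Then the uniform closure $\overline\cB$ is of the form $\cL(x,\alpha)$ or $\cR(x,\alpha)$. Moreover, $\overline\cB\cap\cS(a,b)=\cB\cap\cS(a,b)$.
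\end{lemma}

The measure $\mu$ in the proof plays the role of the derivative of a local utility function in the sense of \cite{M82}. Step 3 uses the fact that a quasi-concave function cannot be convex in two separable directions, which is the idea behind the theorem of \cite{DK82}. Here the separability comes from a second-order expansion, and not from the functional.

\begin{proof}
The last assertion follows from Lemma \ref{lm:weak}. Write $\cS=\cS(a,b)$ and $\cC=\cC[a,b]$, and take $F_0,G_0$ as in \eqref{eq:smooth}. For a continuous function $H$ on $[a,b]$, let
$$
N(H)=\inf_{G\in\cB}\|H-G\|.
$$
The set $\cB$ is convex and contains $G_0$. So $N$ is convex and $1$-Lipschitz, and $N(F_0)>0=N(G_0)$.

\medskip
\emph{Step 1: $N$ is c-quasi-concave on $\cS$.} Let $F=F_1\oplus_\lambda F_2$ with $F_1,F_2\in\cS$, and let $G\in\cB$. Then $T=G\circ Q_F$ is a continuous distribution function on $[0,1]$, and $G=T\circ F$. Put $G_i=T\circ F_i\in\cC$ for $i=1,2$. Since $Q_G=Q_F\circ Q_T$ and $Q_{G_i}=Q_{F_i}\circ Q_T$, we have $G=G_1\oplus_\lambda G_2$. By c-quasi-concavity of $\rho$, one of $G_1$ and $G_2$ belongs to $\cB$. Also,
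$$
\|G_i-F_i\|=\max_{p\in[0,1]}|T(p)-p|=\|G-F\| .
$$
Hence $\min\{N(F_1),N(F_2)\}\le\|G-F\|$, and we take the infimum over $G$.

\medskip
In Steps 2--4, fix $F\in\cS$ with $F\lcv G_0$ and $N(F)>0$, and let $f$ be its density. The continuous convex function $N$ has a subgradient at $F$. So there is a finite signed measure $\mu$ such that
\begin{equation}\label{eq:sub}
N(H)\ge N(F)-\int(H-F)\dd\mu\qquad\text{for all }H\in\cC.
\end{equation}
As $H-F$ vanishes at $a$ and $b$, we may take $\mu$ to be carried by $(a,b)$. The choice $H=G_0$ gives
\begin{equation}\label{eq:neg}
\int(F-G_0)\dd\mu<0 .
\end{equation}
Let $W$ be the space of smooth functions on $[a,b]$ that vanish at $a$ and $b$. For $w\in W$, put
$$
\ell(w)=\int w\dd\mu,\qquad q(w)=\int\Big(\frac{w^2}f\Big)'\dd\mu .
$$

\medskip
\emph{Step 2: $\ell(w)=0$ implies $q(w)\ge0$.} Let $v=w/f$ and $X\sim F$. For small $|s|$, the distribution $H_s$ of $X+sv(X)$ belongs to $\cS$, and $F=H_s\oplus_{1/2}H_{-s}$. The inverse of $x\mapsto x+sv(x)$ is $x\mapsto x-sv(x)+s^2v(x)v'(x)+O(|s|^3)$. Therefore, uniformly on $[a,b]$,
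$$
H_s=F-sfv+\frac{s^2}2(fv^2)'+O(|s|^3)=F-sw+\frac{s^2}2\Big(\frac{w^2}f\Big)'+O(|s|^3).
$$
If $\ell(w)=0$ and $q(w)<0$, then \eqref{eq:sub} gives $N(H_s)>N(F)$ and $N(H_{-s})>N(F)$ for small $s\ne0$. This contradicts Step 1.

\medskip
\emph{Step 3: $\mu$ is a nonzero multiple of a point mass.} By \eqref{eq:neg}, $\mu\neq0$. Suppose that it is not carried by one point. Then there are $w_1,w_2\in W$ with $\ell(w_1)=\ell(w_2)=1$ whose supports are at some distance $r_0>0$. If the support of $w\in W$ has diameter less than $r_0$, then it is disjoint from the support of some $w_i$, and Step 2 gives
$$
0\le q\big(w-\ell(w)w_i\big)=q(w)+\ell(w)^2q(w_i).
$$
With $C=\max\{|q(w_1)|,|q(w_2)|\}$, we obtain for all such $w$ that
\begin{equation}\label{eq:local}
q(w)\ge-C\,\ell(w)^2 .
\end{equation}

We first deduce that $\mu$ has no atoms. Fix $x\in(a,b)$ and a smooth function $\chi$ carried by $[-1,1]$, and let $w^r(y)=\chi((y-x)/r)$. As $r\downarrow0$, $\ell(w^r)$ stays bounded, and dominated convergence gives
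$$
r\,q(w^r)\to\frac{(\chi^2)'(0)\,\mu(\{x\})}{f(x)} .
$$
By \eqref{eq:local}, the limit is nonnegative. Since $(\chi^2)'(0)$ can have either sign, $\mu(\{x\})=0$.

Now let $w\in W$ be arbitrary. For $r<r_0$, take finitely many smooth functions $\chi_j$, each carried by an interval of length $r$, such that $\sum_j\chi_j^2=1$ and $\sum_j|\chi_j|\le2$ on $[a,b]$. Because $q(w)$ is linear in $w^2$, \eqref{eq:local} gives
$$
q(w)=\sum_jq(\chi_jw)\ge-C\sum_j\ell(\chi_jw)^2\ge-2C\,\|w\|^2\,|\mu|([a,b])\,\sup_y|\mu|([y,y+r]).
$$
The supremum tends to zero with $r$, as $\mu$ has no atoms. Hence $q\ge0$ on $W$.

Let $\varphi(y)=\int_a^y(F(t)-G_0(t))\dd t$ and $e(y)=(y-a)(b-y)$. The function $\varphi$ is smooth. Since $F\lcv G_0$, it is nonnegative, and both $\varphi$ and $\varphi'$ vanish at $a$ and $b$. Thus $\varphi=e^2p$ for a smooth $p\ge0$ on $[a,b]$. For $\eta>0$, the function $w=e\sqrt{f(p+\eta)}$ belongs to $W$, and so
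$$
0\le q(w)=\int(\varphi+\eta e^2)'\dd\mu .
$$
Letting $\eta\downarrow0$ contradicts \eqref{eq:neg}. Therefore $\mu=k\delta_x$ with $k\ne0$ and $x\in(a,b)$.

\medskip
\emph{Step 4: with $\alpha=F(x)$, the set $\{H\in\cC:N(H)\le N(F)\}$ is $\cL(x,\alpha)$ or $\cR(x,\alpha)$.} Assume $k>0$; the other case is symmetric. By \eqref{eq:sub}, $H(x)<\alpha$ implies $N(H)>N(F)$. Now let $H\in\cS$ satisfy $H(x)>\alpha$, so that $Q_H(\alpha)<x$. For small $\lambda>0$, the function $(Q_F-\lambda Q_H)/(1-\lambda)$ is the quantile function of some $\widetilde H\in\cS$. We have $Q_{\widetilde H}(\alpha)>x$, and hence $N(\widetilde H)>N(F)$. Since $F=\widetilde H\oplus_\lambda H$, Step 1 gives $N(H)\le N(F)$. Such $H$ are dense in $\cL(x,\alpha)$, which proves the claim.

\medskip
\emph{Step 5: conclusion.} For $t\in[0,1)$, the distribution $F=(1-t)F_0+tG_0$ belongs to $\cS$ and satisfies $F\lcv G_0$. Along this segment, $N$ takes every value $\eps\in(0,N(F_0)]$. By Step 4, each of the nested sets $\{H\in\cC:N(H)\le\eps\}$ is of one of the two types, and so all are of the same type. By symmetry, assume that they are $\cL(x_\eps,\alpha_\eps)$. By \eqref{eq:nest}, $x_\eps$ decreases to some $x\in[a,b)$ and $\alpha_\eps$ increases to some $\alpha\in(0,1]$ as $\eps\downarrow0$. The intersection of these sets is $\overline\cB=\{G\in\cC:G(x)\ge\alpha\}$. It contains $G_0$, so $x>a$.
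\end{proof}

\begin{proof}[Proof of Theorems \ref{th:main} and \ref{th:strict}]
If $F\lcv G$ and $\rho(G)<c<\rho(F)$, then there is a violation at $(a,b,c)$ with $a=Q_0(F)$ and $b=Q_1(F)$. After a reflection if necessary, Lemma \ref{lm:key} gives $\overline\cB=\cL(x,\alpha)$.

If $\alpha<1$, then
\begin{equation}\label{eq:caseQ}
\{H\in\cS(a,b):\rho(H)>c\}=\{H\in\cS(a,b):Q_\alpha(H)>x\}.
\end{equation}
A distribution with support $[a,b]$ and $Q_\alpha=x$ is a $d$-limit of members of $\cS(a,b)$ with $Q_\alpha>x$, and also of members with $Q_\alpha<x$. So its value is $c$.

If $\alpha=1$, then $\cB\subseteq\M[a,x]$. Each $H\in\cS(a,x)$ belongs to $\overline\cB$, so $\rho(H)\le c$ by Lemma \ref{lm:weak}. The affine image of $H$ on $[a,x+\eta]$ has value above $c$ for small $\eta>0$. By continuity,
\begin{equation}\label{eq:caseE}
\rho=c\quad\text{on }\cS(a,x).
\end{equation}
Lemma \ref{lm:weak} extends this to all distributions with support $[a,x]$.

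In both cases there is a quantile plateau at height $c$. The statement on o-quasi-concavity follows from \eqref{eq:three}. A strictly monotone functional has no plateau, which gives Theorem \ref{th:strict}.
\end{proof}

\subsection{Proofs of Theorems \ref{th:monetary} and \ref{th:hom}}

Lemma \ref{lm:key} describes one contour set on one interval. The next three lemmas extend this description to longer intervals, to all heights, and to non-smooth distributions. Write $\cS(a,\infty)=\bigcup_{b>a}\cS(a,b)$.

\begin{lemma}\label{lm:half}
Suppose that Assumption \ref{A} holds, $\rho$ is monotone, and $\rho$ has a violation at $(a,b,c)$. Then there are $\alpha\in(0,1]$ and $x>a$ such that, for $H\in\cS(a,\infty)$, we have $\rho(H)>c$ if and only if $Q_\alpha(H)>x$.
\end{lemma}

\begin{proof}
Let $F,G$ realize the violation, and let $b'\ge b$. The distributions $(1-1/n)F+\delta_{b'}/n$, $n\ge2$, belong to $\M(a,b')$ and have values above $c$. By Lemma \ref{lm:stable}(iii), there is a violation at $(a,b',c)$. Let $\cB_{b'}$ be the corresponding set in Lemma \ref{lm:key}. By monotonicity, it contains distributions concentrated arbitrarily close to $a$. So its closure is of type $\cL$. Denote its parameters by $(x',\alpha')$, and those of $\cB_b$ by $(x,\alpha)$.

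Let $\tau:[a,b']\to[a,b]$ be the increasing homeomorphism that is the identity on $[a,x]$ and affine on $[x,b']$. By monotonicity, $\tau$ maps $\cB_{b'}$ into $\cB_b$. Hence $H(x)\ge\alpha$ for all $H\in\cB_{b'}$, and \eqref{eq:nest} gives $x'\le x$ and $\alpha'\ge\alpha$. The inclusion $\cB_b\subseteq\cB_{b'}$ then gives the opposite inequalities. So the parameters do not depend on $b'$.

Let $H\in\cS(a,b'')$, and take $b'\ge\max\{b,b''\}$. If $H(x)<\alpha$, then $\rho(H)>c$. If $H(x)\ge\alpha$, then $H$ is a uniform limit of members of $\cB_{b'}$. Truncating them at $b''$ does not increase their values, so $\rho(H)\le c$ by Lemma \ref{lm:weak}. Finally, $H(x)<\alpha$ is equivalent to $Q_\alpha(H)>x$.
\end{proof}

In the next lemma, $\cS=\cS(a,b)$, where either $b<\infty$, or $b=\infty$ and $\rho$ is monotone. A \emph{threshold set} is a set
$$
\cT(\alpha,x)=\{F\in\cS:Q_\alpha(F)>x\},\qquad x\in(a,b),
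$$
where $\alpha\in(0,1)$ if $b<\infty$, and $\alpha\in(0,1]$ if $b=\infty$. We write $\cA_c=\{F\in\cS:\rho(F)>c\}$.

\begin{lemma}\label{lm:prop}
Suppose that Assumption \ref{A} holds and $\rho$ is c-concave. If $\cA_{c_0}=\cT(\alpha,x_0)$ for some $c_0$, then $\rho=\gamma(Q_\alpha)$ on $\cS$, where $\gamma:(a,b)\to\R$ is increasing, concave and nonconstant.
\end{lemma}

\begin{proof}
We use three observations.
\begin{enumerate}[(a)]
\item $\cT(\beta,x)\subseteq\cT(\beta',x')$ if and only if $\beta\le\beta'$ and $x\ge x'$.
\item If $F,G\in\cS$ satisfy $F\lcv G$ and $\rho(F)>c>\rho(G)$, then $\cA_c$ is a threshold set.
\item For each admissible level $\beta$ and all $x,y\in(a,b)$, there are $F,G\in\cS$ with $F\lcv G$, $Q_\beta(F)>x$ and $Q_\beta(G)<y$.
\end{enumerate}
Observation (a) is clear, and (b) for $b=\infty$ is Lemma \ref{lm:half}. For $b<\infty$, apply Lemma \ref{lm:key}. As $G\in\cB\cap\cS$, the level given by that lemma lies in $(0,1)$. So $\cA_c$ is a threshold set or has the form $\{Q_\beta<x\}$. The second form is not nested with $\cA_{c_0}$, so it is impossible.

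For (c), let $b'=b$ if $b<\infty$, and $b'=x+1$ otherwise. Take $\eta>0$ with $a+\eta<y$ and $b'-\eta>x$. Let $\sigma$ be smooth and increasing, equal to $0$ on $(-\infty,0]$ and to $b'-a-\eta$ on $[1,\infty)$. Let $\chi\ge0$ be smooth and nonzero, with support in $(0,\beta/2)$. For small $r>0$, put
$$
Q_G(t)=a+\eta t+\sigma\Big(\frac{t-\beta}r\Big),\qquad
Q_F(t)=a+\eta t+\sigma\Big(1+\frac{t-\beta}r\Big)-\kappa\chi(t),
$$
where $\kappa=O(r)$ is chosen to make the means equal. Then $F,G\in\cS$ have the required quantiles. The difference $Q_G-Q_F$ is first nonnegative and then nonpositive, so $F\lcv G$.

\medskip
\emph{Lower heights.} Suppose that $\cA_c=\cT(\beta,x)$. We claim that for $c'<c$, the set $\cA_{c'}$ is $\cS$ or a threshold set with the same level $\beta$. Define
$$
\gamma(y)=\sup\{\rho(F):F\in\cS,\ Q_\beta(F)=y\},\qquad y\in(a,b).
$$
This function is concave, with $\gamma\le c$ on $(a,x]$ and $\gamma>c$ on $(x,b)$. Hence it is finite and continuous, it is strictly increasing on $(a,x]$, and $\gamma(x)=c$.

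Let $y\in(a,x)$. The pair in (c) satisfies $\rho(F)>c>\gamma(y)>\rho(G)$. By (b), $\cA_{\gamma(y)}=\cT(\beta',x')$ for some $\beta'$ and $x'$. Since
$\cT(\beta,x)\subseteq\cA_{\gamma(y)}\subseteq\cT(\beta,y)$, (a) gives $\beta'=\beta$ and $y\le x'\le x$. Then $\gamma(x')\le\gamma(y)$, so $x'=y$. Thus $\cA_{\gamma(y)}=\cT(\beta,y)$. A height $c'<c$ that is not of the form $\gamma(y)$ lies below all these values, and then $\cA_{c'}=\cS$. The claim follows.

\medskip
\emph{Greater heights.} Let $c^*\ge c_0$ be the supremum of those $c$ for which $\cA_c$ is a threshold set. By the claim and (a), each $\cA_c$ with $c<c^*$ is $\cS$ or a threshold set with level $\alpha$. Suppose that some $H\in\cS$ has $\rho(H)>c^*$. By (c), choose $F\lcv G$ in $\cS$ with $Q_\alpha(F)>Q_\alpha(H)$ and $Q_\alpha(G)<x_0$. Every $\cA_c$ with $c<c^*$ contains $H$, and hence $F$. So $\rho(F)\ge c^*$. For small $\lambda>0$, we have $Q_\alpha(G\oplus_\lambda H)<x_0$, and therefore
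$$
F\oplus_\lambda H\lcv G\oplus_\lambda H,\qquad
\rho(F\oplus_\lambda H)>c^*\ge c_0\ge\rho(G\oplus_\lambda H).
$$
By (b), $\cA_c$ is a threshold set for some $c>c^*$, a contradiction.

So every $\cA_c$ is empty, is $\cS$, or is a threshold set with level $\alpha$. Hence $\rho$ is an increasing function of $Q_\alpha$ on $\cS$. This function is the one called $\gamma$ above, with $\beta=\alpha$.
\end{proof}

\begin{lemma}\label{lm:psi}
Suppose that Assumption \ref{A} holds, $\rho$ is c-concave, and $\alpha\in(0,1)$. Suppose that for all $a<b$ we have $\rho=\gamma_{a,b}(Q_\alpha)$ on $\cS(a,b)$, with $\gamma_{a,b}$ increasing, concave and nonconstant. Then $\rho$ has the form \eqref{eq:qs}, where $\psi$ is concave, increasing in $a$, $y$ and $z$, and decreasing in $b$.
\end{lemma}

\begin{proof}
Write $\pi=(Q_0,Q_\alpha^-,Q_\alpha^+,Q_1)$. Adding $\eta t$ to the quantile function adds $\eta(0,\alpha,\alpha,1)$ to $\pi$. By continuity, it is therefore enough to work with vectors $(a,y,z,b)$ such that $a<y\le z<b$. By Lemma \ref{lm:approx},
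\begin{equation}\label{eq:between}
\gamma_{a,b}(y)\le\rho(F)\le\gamma_{a,b}(z)\qquad\text{if }\pi(F)=(a,y,z,b),
\end{equation}
because the $\alpha$-quantiles of the approximants have their limit points in $[y,z]$.

\medskip
\emph{Step 1: $\rho$ is constant on $\cK=\{F:\pi(F)=(a,y,z,b)\}$.} For $y=z$ this is \eqref{eq:between}. Let $y<z$. The members of $\cK$ are the distributions $\alpha F_-+(1-\alpha)F_+$ with $F_-\in\M(a,y)$ and $F_+\in\M(z,b)$. Let $\cK^\circ$ consist of those with $F_-\in\cS(a,y)$ and $F_+\in\cS(z,b)$. When one part is fixed, $\rho$ satisfies the hypotheses of Lemma \ref{lm:approx} as a function of the other part. By two applications of that lemma, it suffices to show that $\rho$ is constant on $\cK^\circ$.

Suppose that it is not. By \eqref{eq:between} and continuity along comonotonic mixtures, there are $F,\widetilde F\in\cK^\circ$ with $\rho(\widetilde F)<\rho(F)<\gamma_{a,b}(z)$. Stretch the lower part of $\widetilde F$ affinely from $[a,y]$ to $[a,s]$, where $s=(1-\lambda)y+\lambda z$ and $\lambda>0$ is so small that $\rho(\widetilde F)<\rho(F)$ still holds. Let $G=(1-\eps)F+\eps\widetilde F$. By p-quasi-convexity, $\rho(G)\le\rho(F)$.

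Let $f$ and $g$ be the densities of $F$ and $G$, and let $f_0>0$ be the minimum of $f$ on $[a,y]\cup[z,b]$. We claim that, for small $\eps>0$,
\begin{equation}\label{eq:dens}
(1-\lambda)\,g(Q_G(t))\le f(Q_F(t))\qquad\text{for almost all }t.
\end{equation}
If $Q_G(t)\in(y,s]$, this holds because $g=O(\eps)$ there. Otherwise, $Q_G(t)$ and $Q_F(t)$ both lie in $[a,y]$ or both lie in $[z,b]$. They differ by at most $\eps/f_0$, since $\|G-F\|\le\eps$. So \eqref{eq:dens} follows from the uniform continuity of $f$ on these intervals.

Both quantile functions are Lipschitz on $(0,\alpha]$ and on $(\alpha,1)$. By \eqref{eq:dens}, the function $(Q_G-(1-\lambda)Q_F)/\lambda$ is increasing on each of these intervals. It runs from $a$ to $b$, and both of its one-sided limits at $\alpha$ equal $z$. So it is the quantile function of some $H$ with $\pi(H)=(a,z,z,b)$, and $G=F\oplus_\lambda H$. Then c-concavity and \eqref{eq:between} give
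$$
\rho(G)\ge(1-\lambda)\rho(F)+\lambda\gamma_{a,b}(z)>\rho(F),
$$
a contradiction.

Thus $\rho=\psi\circ\pi$. Here $\psi(a,y,z,b)$ is the value of the distribution whose quantile function runs linearly from $a$ to $y$ on $(0,\alpha]$, and from $z$ to $b$ on $(\alpha,1)$. This quantile function is linear in $(a,y,z,b)$. So $\psi$ is continuous and concave on $\Delta$.

\medskip
\emph{Step 2: monotonicity of $\psi$.} As a function of $y\in(a,z]$, $\psi$ is concave, and by \eqref{eq:between} it attains its maximum $\gamma_{a,b}(z)$ at $y=z$. So it is increasing in $y$, and
\begin{equation}\label{eq:strict}
\psi(a,y,z,b)<\gamma_{a,b}(z)\ \Longrightarrow\ \psi(a,y',z,b)<\psi(a,y,z,b)\ \text{ for }y'\in(a,y).
\end{equation}
Next we show that
\begin{equation}\label{eq:gamma}
\gamma_{a,b}(z)\le\gamma_{a',b'}(z)\qquad\text{for }a\le a'<z<b'\le b .
\end{equation}
Take $F\in\M(a',b')$ with $F(z-)<\alpha<F(z)$. As $\gamma_{a,b}$ is strictly increasing near $a$, there is $G\in\cS(a,b)$ with $\rho(G)<\gamma_{a,b}(z)$. For small $\eps>0$, we have $\pi((1-\eps)F+\eps G)=(a,z,z,b)$. Hence $\gamma_{a,b}(z)\le\max\{\gamma_{a',b'}(z),\rho(G)\}$, which gives \eqref{eq:gamma}.

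Finally, let $P=(a,y,z,b)$ and $P'=(a',y,z',b')$ with $a\le a'<y\le z\le z'<b'\le b$. We must show that $\psi(P)\le\psi(P')$. Otherwise, some point $P''=(a'',y,z'',b'')$ on the segment between them satisfies
$$
\psi(P')<\psi(P'')<\psi(P)\le\gamma_{a,b}(z)\le\gamma_{a'',b''}(z'').
$$
In particular, $y<z''$. Take $y'\in(a'',y)$. By \eqref{eq:strict}, $\psi(a'',y',z'',b'')<\psi(P'')$. But the equal mixture of two distributions with vectors $P'$ and $(a'',y',z'',b'')$ has vector $P''$. This contradicts p-quasi-convexity.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:monetary} and \ref{th:hom}]
\emph{The converse statements.} Quantiles are affine under comonotonic mixtures, so all the listed functionals are c-concave. Min-quantile functions are clearly monetary. Let $H=(1-\lambda)F+\lambda G$ with $\lambda\in(0,1)$. Then
$$
Q_0(H)=\min\{Q_0(F),Q_0(G)\},\qquad Q_1(H)=\max\{Q_1(F),Q_1(G)\}.
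$$
Given $\alpha\in(0,1]$, label $F$ and $G$ so that $Q_\alpha^-(F)\ge Q_\alpha^-(G)$. Then $Q^-_\alpha(H)\le Q_\alpha^-(F)$. Also $Q^+_\alpha(H)\le Q^+_\alpha(F)$, because for $\alpha<1$ and $x>Q_\alpha^+(F)$ we have $F(x)>\alpha$ and $G(x)\ge\alpha$. This gives $\rho(H)\le\rho(F)$ for \eqref{eq:mq}, for \eqref{eq:qs} with $\psi$ increasing in $y$ and $z$, and (taking $\alpha=1$) for $k_0Q_0+k_1Q_1$ with $k_0\ge0$. The remaining cases follow by reflection.

\medskip
For the direct statements, note that $\rho$ is c-concave in both theorems. If it is strongly risk averse, then it is o-concave by \eqref{eq:three}. So assume that it has a violation at some $(a,b,c)$.

\medskip
\emph{Theorem \ref{th:monetary}.} By Lemmas \ref{lm:half} and \ref{lm:prop}, $\rho=\gamma(Q_\alpha)$ on $\cS(a,\infty)$ for some $\alpha\in(0,1]$. The function $\gamma$ is increasing, concave and nonconstant, so it is strictly increasing near $a$. By translation invariance, such a formula holds for every $a$, with the same $\alpha$.

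If $\alpha=1$, then $\rho$ is constant on each $\cS(a,b)$, and by Lemma \ref{lm:approx} on each $\M(a,b)$. Its value there is that of the uniform distribution on $[a,b]$, which is increasing and concave in $(a,b)$. This is \eqref{eq:mq} with $\alpha=1$.

If $\alpha<1$, then Lemma \ref{lm:psi} applies. By monotonicity of $\rho$, the function $\psi$ is increasing in $b$. It is also decreasing in $b$, so it does not depend on $b$. This gives \eqref{eq:mq}.

\medskip
\emph{Theorem \ref{th:hom}.} After a reflection if necessary, \eqref{eq:caseQ} or \eqref{eq:caseE} holds. Constant additivity and positive homogeneity allow us to transfer information between any two intervals by an increasing affine map.

In case \eqref{eq:caseE}, $\rho$ is constant on each $\cS(a,b)$, and hence on each $\M(a,b)$. The constant is $a\rho(1)+(b-a)\rho(U)$, where $U$ is uniform on $[0,1]$. So $\rho=k_0Q_0+k_1Q_1$. If $k_0<0<k_1$, then $\rho((\delta_0+\delta_1)/2)=k_1$ exceeds both $\rho(\delta_0)$ and $\rho(\delta_1)$, which is impossible. This gives (ii).

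In case \eqref{eq:caseQ}, Lemma \ref{lm:prop} gives $\rho=\gamma(Q_\alpha)$ on $\cS(a,b)$. Such a formula then holds on every interval, with the same $\alpha$. Lemma \ref{lm:psi} gives (iii).
\end{proof}

\subsection{P-quasi-linearity}

In decision theory, p-quasi-linearity is called betweenness. The only expected utility that is also a dual utility is the mean. The same is true when both independence axioms are weakened to betweenness.

\begin{corollary}
A continuous and strictly monotone functional is both p-quasi-linear and c-quasi-linear if and only if it is a strictly increasing function of the mean.
\end{corollary}

\begin{proof}
Theorem \ref{th:strict}, applied to $\rho$ and to $X\mapsto-\rho(-X)$, gives $\rho(X)\le\rho(\E[X])\le\rho(X)$. The converse is clear.
\end{proof}

For monetary functionals, p-quasi-linearity is equivalent to having convex level sets, a necessary condition for elicitability (\citealp[Lemma 2.2]{BB15}). This property has been characterized separately for coherent functionals (\citealp{Z16,DBBZ16}) and for dual utilities (\citealp{KP16}). Both classes lie in the class of monetary, positively homogeneous and c-concave functionals, whose axioms are, up to sign, those of the natural risk statistics of \cite{KPH13}. This much larger class contains no further examples. Recall that the expectile at level $\tau\in(0,1)$ is the solution $r$ of $\tau\E[(X-r)_+]=(1-\tau)\E[(r-X)_+]$.

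\begin{corollary}
A monetary, positively homogeneous and c-concave functional is p-quasi-linear if and only if it has one of the following forms.
\begin{enumerate}[(i)]
\item An expectile at a level $\tau\in(0,1/2]$.
\item $(1-k)Q_0+kQ_1$ with $k\in[0,1]$.
\item $(1-k)Q_\alpha^-+kQ_\alpha^+$ with $k\in[0,1]$ and $\alpha\in(0,1)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The listed functionals have convex level sets by the results just cited. For necessity, apply Theorem \ref{th:monetary}. By \cite{DBBZ16}, a monetary, positively homogeneous and o-concave functional on $\M$ with convex level sets is $Q_0$ or an expectile as in (i). It remains to treat \eqref{eq:mq}. For $\alpha=1$, positive homogeneity gives (ii).

Let $\alpha<1$ and $\kappa=\psi(0,1,1)\in[0,1]$. If $\kappa=0$, then $a\le\psi(a,y,z)\le\psi(a,z,z)=a$, so $\rho=Q_0$. If $0<\kappa<1$, take $F$ with $Q_0(F)=0$ and $Q_\alpha^\pm(F)=1$. Both $F$ and $\delta_\kappa$ have value $\kappa$, while $(1-\eps)\delta_\kappa+\eps F$ has value $\kappa^2$ for small $\eps>0$. This is impossible. If $\kappa=1$, then $y\le\psi(a,y,z)\le z$. As a function of $a\in(-\infty,y]$, $\psi$ is increasing, concave and bounded, and hence constant. Positive homogeneity now gives (iii).
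\end{proof}

\section{P-convexity and concave stochastic programs}\label{sec:rep}

This section describes the risk averse side of the dichotomy. Let $\cU$ be the set of functions $u:\R\to[-\infty,\infty)$ that are finite, concave and continuous on a nonempty compact interval, and equal to $-\infty$ outside it. The first result is a separation argument of a familiar kind; compare \cite{M84}, \cite{C09} and \cite{S18}. We include it because our continuity assumption is weaker than usual.

\begin{proposition}\label{pr:rep}
Let $\rho:\M\to\R$ be continuous.
\begin{enumerate}[(i)]
\item $\rho$ is strongly risk averse and p-quasi-convex if and only if, for each $c\in\R$, there is $\cU_c\subseteq\cU$ such that $\rho(X)>c$ exactly when $\E[u(X)]>0$ for some $u\in\cU_c$.
\item If $\rho$ is strongly risk averse and p-convex, then $\rho(X)=\sup_{u\in\cU_\rho}\E[u(X)]$ for some $\cU_\rho\subseteq\cU$.
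\end{enumerate}
\end{proposition}

\begin{proof}
The ``if'' part of (i) is clear. Let $\rho$ be strongly risk averse. For a point mass, the required $u$ can be taken finite at that point only. So fix $F\in\M(a,b)$ and $X\sim F$.

Let $F_n\in\M[a,b]$ converge weakly to $F$, and let $\eta>0$ be small. By Lemma \ref{lm:stable}(ii), $m(F_n)+(1+\eta)(X-m(F))\lcv F_n$ for large $n$. Hence $\liminf\rho(F_n)\ge\rho(F)$. So the restriction of $\rho$ to $\M[a,b]$ is weakly lower semicontinuous at $F$.

In case (i), let $\rho(F)>c$. Then $F$ is not in the weak closure of the convex set $\{G\in\M[a,b]:\rho(G)\le c\}$. So there is a continuous $\varphi$ on $[a,b]$ with $\int\varphi\dd F>0$, and with $\int\varphi\dd G\le0$ for all $G$ in this set. In case (ii), a convex function equals its biconjugate at a point where it is finite and lower semicontinuous. So for each $\eps>0$ there is a continuous $\varphi$ with $\int\varphi\dd F>\rho(F)-\eps$, and with $\int\varphi\dd G\le\rho(G)$ on $\M[a,b]$.

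Let $u\in\cU$ be the least concave majorant of $\varphi$ on $[a,b]$. The set $\{u>\varphi\}$ is a union of disjoint open intervals, on each of which $u$ is affine. Given $G\in\M[a,b]$, move the mass in each such interval to its endpoints, preserving the mean. This yields $G'\lcv G$ with $\int u\dd G=\int\varphi\dd G'$. Since $\rho(G')\le\rho(G)$, the inequalities above remain true with $u$ in place of $\varphi$. They extend to all $G\in\M$, because $\int u\dd G=-\infty$ for $G\notin\M[a,b]$. Collecting these functions $u$ completes the proof.
\end{proof}

Under the cardinal versions of the two axioms the quantile exceptions disappear, and no monotonicity is needed.

\begin{theorem}\label{th:program}
For a continuous functional $\rho:\M\to\R$, the following are equivalent.
\begin{enumerate}[(i)]
\item $\rho$ is p-convex and c-concave.
\item $\rho$ is p-convex, o-concave and strongly risk averse.
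\item There are a convex subset $\Theta$ of a vector space and a concave function $w:\R\times\Theta\to[-\infty,\infty)$ such that
$$
\rho(X)=\sup_{\theta\in\Theta}\E[w(X,\theta)],\qquad X\in\X.
$$
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). By \eqref{eq:three}, it suffices to exclude a violation. Suppose that there is one, and take $F_0,G_0$ as in \eqref{eq:smooth}. By p-convexity, $(1-\eps)G_0+\eps F_0\in\cS(a,b)$ has value below $c$ for small $\eps>0$. So the level in Lemma \ref{lm:key} lies in $(0,1)$. After a reflection if necessary, \eqref{eq:caseQ} holds, and Lemma \ref{lm:prop} gives $\rho=\gamma(Q_\alpha)$ on $\cS(a,b)$. As $\gamma$ is continuous, increasing and nonconstant, there are $y<s<z$ with $\gamma(s)>(\gamma(y)+\gamma(z))/2$. Choose $F,G\in\cS(a,b)$ with $F(y)=G(z)=\alpha$ and $F(s)+G(s)<2\alpha$. Then $Q_\alpha((F+G)/2)>s$, which contradicts p-convexity.

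(ii)$\Rightarrow$(iii). Take $\cU_\rho$ from Proposition \ref{pr:rep}, and let $\Theta$ be the set of finitely supported probability vectors $\theta=(\theta_u)$ on $\cU_\rho$. Define
$$
w(x,\theta)=\max\Big\{\sum_u\theta_u\,u(x_u):\sum_u\theta_ux_u=x\Big\},
$$
where the sums run over the support of $\theta$, each $x_u$ lies in the compact domain of $u$, and $\max\varnothing=-\infty$. Given feasible choices for $(x,\theta)$ and $(x',\theta')$, the points
$$
\frac{(1-\lambda)\theta_ux_u+\lambda\theta'_ux'_u}{(1-\lambda)\theta_u+\lambda\theta'_u}
$$
are feasible for their convex combination. Since each $u$ is concave, so is $w$. Point masses in $\Theta$ give $\sup_\theta\E[w(X,\theta)]\ge\rho(X)$.

Conversely, let $X$ take finitely many values, with $\E[w(X,\theta)]>-\infty$. Choosing maximizers, we obtain $X=\sum_u\theta_uX_u$ with
$$
\E[w(X,\theta)]=\sum_u\theta_u\E[u(X_u)]\le\sum_u\theta_u\rho(X_u)\le\rho(X).
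$$
A general $X$ is a uniform limit of conditional expectations $X_n$ of $X$ with finitely many values. By Jensen's inequality, $\E[w(X,\theta)]\le\E[w(X_n,\theta)]\le\rho(X_n)\to\rho(X)$.

(iii)$\Rightarrow$(i). A supremum of expected utilities is p-convex. The map $(X,\theta)\mapsto\E[w(X,\theta)]$ is concave, so its supremum over $\theta$ is o-concave.
\end{proof}

Familiar instances of (iii) are the optimized certainty equivalents of \cite{BT07} and, up to sign, the formula of \cite{RU02} for the Expected Shortfall.

\section{Conclusion}\label{sec:con}

Probabilistic risk aversion and comonotonic diversification together imply strong risk aversion for all continuous and strictly monotone preferences (Theorem \ref{th:strict}). In general, the implication can fail only in the presence of quantile plateaus (Theorem \ref{th:main}). We have listed the exceptions for monetary functionals (Theorem \ref{th:monetary}) and for positively homogeneous, constant-additive, c-concave functionals (Theorem \ref{th:hom}). Under the cardinal forms of the axioms there are no exceptions, and the functionals are the values of concave stochastic programs (Theorem \ref{th:program}). Thus both the way in which the two components produce risk aversion and the exceptional position of quantiles are independent of the rank-dependent model in which they were discovered.

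\end{document}
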